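\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fl}{fl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
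\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Free energy expansion of non-normal random matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex $N\times N$ matrices whose weight combines an external potential $Q$ acting on the eigenvalues with the trace of an arbitrary self-adjoint polynomial $V(X,X^*)$. In general, their eigenvalues do not form a determinantal Coulomb gas. For every regular $Q$ with a connected droplet, and at either weak coupling or weak non-normality, we obtain the free energy up to an error $o(1)$. The coefficient of $\log N$ is the topological one predicted by Jancovici, Manificat and Pisani. The constant term is the Zabrodin--Wiegmann functional of a self-consistent droplet, plus a correction containing a Fredholm determinant. We also identify the Gaussian limit of the eigenvalue fluctuations, prove edge universality for simply connected droplets, and find the asymptotics of macroscopic moments of characteristic polynomials for non-Gaussian deformations of the elliptic Ginibre ensemble. The main step is an expansion to all orders of the joint eigenvalue density, obtained by stochastic quantisation of the triangular part of the Schur decomposition.
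\end{abstract}

\maketitle

\section{Introduction}

The finite-size corrections of a two-dimensional Coulomb system are expected to be universal, and to record the topology and the conformal shape of the region that the particles occupy. The eigenvalues of non-Hermitian random matrices are the principal example. This paper asks whether these corrections survive when the matrix model is no longer exactly solvable.

Given a potential $Q:\C\to(-\infty,+\infty]$, the determinantal Coulomb gas is the law
\begin{equation}\label{gas}
\ud\PP_N^Q(\zz)=\frac{1}{Z_N(Q)}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\ud A(z_j),\qquad \ud A=\frac{\mathrm{d}^2z}{\pi}.
\end{equation}
Its empirical measure converges to the probability measure $\mu_Q$ that minimises
\[
I_Q[\mu]=\int_{\C^2}\log\frac1{|z-w|}\ud\mu(z)\ud\mu(w)+\int_\C Q\ud\mu .
\]
The support $S$ of $\mu_Q$ is called the \emph{droplet}. When $S$ is connected and non-critical, the free energy was predicted to behave as
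\begin{equation}\label{form}
\log Z_N(Q)=C_1N^2+C_2N\log N+C_3N+C_4\log N+C_5+o(1).
\end{equation}
According to Jancovici, Manificat and Pisani \cite{JMP94}, $C_4$ depends only on the Euler characteristic of $S$. According to Zabrodin and Wiegmann \cite{ZW06}, $C_5$ is governed by a spectral determinant of $\C\setminus S$, which can be expressed through a Liouville action.

The first three coefficients were found in \cite{LS17}. The last two were obtained for radial potentials in \cite{BKS23,ACC26}, and for the Ginibre potential with a point charge in \cite{BSY25}. Byun, Yang and Yoo \cite{BYY26} treated the elliptic potential with a point charge and identified $C_5$ with the Liouville action. Very recently, Byun, Hedenmalm, Wennman and Yoo \cite{BHWY26} proved \eqref{form} for all regular potentials with a connected droplet.

These are also theorems about non-Hermitian matrices, but only about a special class. Suppose that $X$ has eigenvalues $\lambda_j$ and a density proportional to $\exp(-N\Tr XX^*-N\sum_jf(\lambda_j))$. Then the triangular part of its Schur form is independent of the eigenvalues, and the latter follow \eqref{gas} with $Q=|z|^2+f$. This is how \cite{BYY26} yields moments of characteristic polynomials of the elliptic Ginibre ensemble. The independence is lost as soon as a term such as $\Tr(XX^*)^2$ is added to the exponent, and with it the planar orthogonal polynomials on which the proofs rest. Three lines of earlier work bear on such models.

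\smallskip
\noindent\textbf{(A) Exact formulas.} Akemann, Cikovic and Venker \cite{ACV18} proved bulk universality for fixed-trace and trace-squared deformations of the elliptic ensemble. For bi-unitarily invariant models, Kieburg and K\"osters \cite{KK16} expressed the eigenvalue density as an integral transform of the singular value density.

\smallskip
\noindent\textbf{(B) Hermitisation.} For bi-unitarily invariant models, the limiting eigenvalue distribution is given by the single ring theorem \cite{FZ97,GKZ11}. This method describes the typical spectrum. The expansion \eqref{form}, by contrast, concerns events of probability $e^{-cN^2}$, to a relative accuracy $1+o(1)$.

\smallskip
\noindent\textbf{(C) Mean-field reduction.} For Hermitian several-matrix models at weak coupling \cite{GMS07}, Figalli and Guionnet \cite{FG16} integrated out the eigenvectors, obtained log-gases with a smooth many-body interaction, and deduced local universality. The free energy of such one-dimensional gases was expanded by Borot, Guionnet and Kozlowski \cite{BGK15}.

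\smallskip
In this work, we develop a non-Hermitian counterpart of (C) and use it to prove \eqref{form} for non-normal models with an arbitrary polynomial interaction. No rotational symmetry is assumed, and the droplet may have any number of holes. The potential $Q$ is not assumed to be close to a solvable one, but either the interaction or the non-normality must be weak, by an amount independent of $N$. The determinantal theorem of \cite{BHWY26} is an input to our proof.

\section{Main results and discussions}

We write $\Delta=\partial\bar\partial$, $\D_M=\{|z|\le M\}$ and $\mu(\xi)=\int\xi\ud\mu$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\tr=N^{-1}\Tr$.

All potentials are lower semicontinuous, finite on a set of positive area, and satisfy $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. The \emph{obstacle function} $\check Q$ is the largest subharmonic minorant of $Q$ that is at most $\log|z|^2+O(1)$ at infinity. It equals $\int\log|z-w|^2\ud\mu_Q(w)$ up to an additive constant; see \cite{ST97}.

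\begin{defn}[Regular potentials]
A potential $Q$ is \emph{regular} if
\begin{itemize}
\item $Q$ is real-analytic with $\Delta Q>0$ in a neighbourhood of $S$;
\item $S$ is connected and bounded by finitely many disjoint regular real-analytic Jordan curves;
\item $Q>\check Q$ on $\C\setminus S$.
\end{itemize}
\end{defn}

Let $Q$ be regular, so that $\ud\mu_Q=\Delta Q\,\one_S\ud A$. Let $\chi$ be the Euler characteristic of $S$, and let $\kappa$ be the curvature of $\partial S$, signed so that $\int_{\partial S}\kappa|\mathrm dz|=2\pi\chi$. For a function $\xi$ defined near $S$, let $\xi^H$ be equal to $\xi$ on $S$ and to the bounded harmonic extension of $\xi|_{\partial S}$ on $\C\setminus S$. Put $\sigma=\frac12\log\Delta Q$.

\begin{defn}[Zabrodin--Wiegmann functional]
Let $\psi_j$ map the unit disc conformally onto the bounded components of $\C\setminus S$. Let $\psi_\infty$ map $\{|w|>1\}$ onto the unbounded component, fixing $\infty$. The \emph{Liouville action} of $S$ is
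\[
\mathcal L[S]=\int_{|w|>1}\Big|\frac{\psi_\infty''}{\psi_\infty'}\Big|^2\ud A-4\log|\psi_\infty'(\infty)|
+\sum_j\Big(\int_{|w|<1}\Big|\frac{\psi_j''}{\psi_j'}\Big|^2\ud A+4\log|\psi_j'(0)|\Big),
\]
and we set
\begin{align*}
\mathcal F[Q]&=\frac{\mathcal L[S]}{24}-\frac1{12\pi}\int_{\partial S}\sigma\kappa\,|\mathrm dz|+\frac13\int_S|\partial\sigma|^2\ud A\\
&\quad-\frac1{8\pi}\int_{\partial S}\sigma\,\partial_{\mathbf n}\sigma^H\,|\mathrm dz|-\frac1{16\pi}\int_{\partial S}\partial_{\mathbf n}\sigma\,|\mathrm dz| .
\end{align*}
Here $\mathbf n$ is the outward unit normal of $S$, and $\partial_{\mathbf n}\sigma^H$ is taken from outside $S$.
\end{defn}

For real $\xi\in C_c^\infty(\C)$, we also define
\begin{equation}\label{meanvar}
\mm(\xi)=\int_\C\big(\tfrac12\one_S+\sigma^H\big)\Delta\xi\ud A,\qquad \langle\xi,\xi\rangle=\int_\C|\partial\xi^H|^2\ud A .
\end{equation}
Both depend only on the restriction of $\xi$ to a neighbourhood of $S$. Let $\mathcal H$ be the real Hilbert space determined by $\langle\cdot,\cdot\rangle$.

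\subsection{Main results}

Let $V$ be a self-adjoint polynomial in the non-commuting variables $X$ and $X^*$. We write $V(X)$ for its value at a matrix and $V(z)\in\R$ for its value at a scalar. The quantities
\[
\nu(X)=\Tr XX^*-\sum_j|\lambda_j|^2,\qquad V^\circ(X)=\Tr V(X)-\sum_jV(\lambda_j)
\]
vanish on normal matrices. For $s\in(0,1]$ and $\varepsilon,\delta\in\R$, we consider the Hamiltonian
\begin{equation}\label{model}
H(X)=\sum_{j=1}^N(Q+\delta V)(\lambda_j)+\frac1s\big(\nu(X)+\varepsilon V^\circ(X)\big).
\end{equation}
We shall take $\varepsilon$ and $\delta$ small. This covers two regimes.
\begin{itemize}
\item (Regime I: weak coupling) If $\varepsilon=s\delta$ and $Q=|z|^2/s+f$, then
\[
H(X)=\tfrac1s\Tr XX^*+\delta\Tr V(X)+\textstyle\sum_jf(\lambda_j).
\]
\item (Regime II: weak non-normality) If $\delta=0$, $\varepsilon=s$ and $Q=V+f$, then
\[
H(X)=\Tr V(X)+\textstyle\sum_jf(\lambda_j)+\frac1s\nu(X).
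\]
Here $V$ has arbitrary size, and normality is imposed by a penalty instead of a constraint.
\end{itemize}

Since $\Tr V$ need not be bounded below, we impose a cutoff $\|X\|\le R$, as is customary for perturbative matrix models. It is removed for a natural class of interactions in Corollary~\ref{cor}. Let $\mathbf P_N$ be the probability measure proportional to $\one_{\|X\|\le R}\,e^{-NH(X)}\ud X$, where $\mathrm dX=\prod_{j,k}\mathrm dA(X_{jk})$. Its partition function is
\begin{equation}\label{defZ}
\ZZ_N=\Big(\frac Ns\Big)^{N(N-1)/2}\Big(\prod_{j=1}^Nj!\Big)\int_{\|X\|\le R}e^{-NH(X)}\ud X .
\end{equation}
The prefactor makes $\ZZ_N=Z_N(Q)$ when $\varepsilon=\delta=0$ and $R=\infty$.

Let $\TT$ be the space of strictly upper triangular matrices, and let $\gamma$ be the Gaussian probability measure on $\TT$ with density proportional to $e^{-N\|T\|_2^2/s}$. By the Schur decomposition (Subsection~\ref{sub_schur}), the eigenvalues have the law
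\begin{equation}\label{eig}
\frac1{\ZZ_N}\,G_N(\zz)\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^Ne^{-NQ(z_j)}\ud A(z_j),
\end{equation}
where, with $D=\diag(\zz)$,
\begin{equation}\label{defG}
G_N(\zz)=e^{-N\delta\sum_jV(z_j)}\int_\TT\one_{\|D+T\|\le R}\,\exp\Big(-\frac{N\varepsilon}sV^\circ(D+T)\Big)\ud\gamma(T).
\end{equation}

Our first theorem expresses $G_N$ through analytic functionals of the empirical measure $\mu_{\zz}=\frac1N\sum_j\delta_{z_j}$. Fix $M\ge1$. For a non-zero pair $\alpha=(\alpha_1,\alpha_2)$ of non-negative integers, put
\[
e_\alpha(x+iy)=\Big(\frac x{4M}\Big)^{\alpha_1}\Big(\frac y{4M}\Big)^{\alpha_2}.
\]
Let $\mathcal A_M$ be the Banach algebra of power series in the variables $\mu(e_\alpha)$ with absolutely summable coefficients. The norm $\|\Phi\|$ is the sum of the moduli of the coefficients. Each $\Phi\in\mathcal A_M$ is a weakly continuous functional of probability measures on $\D_M$. Its \emph{first} and \emph{second variations} at $\mu$ are
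\[
\sum_\alpha\partial_\alpha\Phi[\mu]\,e_\alpha(z),\qquad \sum_{\alpha,\beta}\partial_\alpha\partial_\beta\Phi[\mu]\,e_\alpha(z)e_\beta(w),
\]
where $\partial_\alpha$ is the derivative with respect to the variable $\mu(e_\alpha)$.

\begin{thm}[\textbf{Expansion of the eigenvalue density}]\label{thm_density}
Let $M\ge1$ and $R\ge M+12$. There are constants $\varepsilon_1>0$ and $A_0,A_1,\dots$, depending only on $V,M,R$, with the following property. For $s\in(0,1]$, $|\varepsilon|\le\varepsilon_1$ and $\delta\in\R$, there are $\Phi_k\in\mathcal A_M$ with real coefficients and $\|\Phi_k\|\le A_k(|\varepsilon|+|\delta|)$ such that, for every $k_0\ge0$,
\begin{equation}\label{expG}
-\log G_N(\zz)=\sum_{k=0}^{k_0}N^{2-k}\,\Phi_k[\mu_{\zz}]+O(N^{1-k_0})
\end{equation}
as $N\to\infty$, uniformly for $\zz\in\D_M^N$.
\end{thm}

The $\Phi_k$ are given by the convergent series \eqref{defPhi} and do not depend on $Q$ or $R$. No separation or equidistribution of the points $z_j$ is required.

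We can now state the main result.

\begin{thm}[\textbf{Free energy expansion}]\label{thm_main}
Let $Q$ be regular. There is $M=M(Q)$ such that, for every $V$ and every $R\ge M+12$, there is $\varepsilon_0>0$ for which the following holds whenever $s\in(0,1]$ and $|\varepsilon|,|\delta|\le\varepsilon_0$.

The functional $I_Q+\Phi_0$ has a unique minimiser $\mu_*$ among probability measures on $\D_M$. Let $\varphi_0$ be the first variation of $\Phi_0$ at $\mu_*$, and put $Q_*=Q+\varphi_0$ on $\D_M$ and $Q_*=+\infty$ elsewhere. Then $Q_*$ is regular, $\mu_*=\mu_{Q_*}$, and the droplet $S_*$ of $Q_*$ is diffeomorphic to $S$. As $N\to\infty$,
\begin{equation}\label{main}
\begin{split}
\log\ZZ_N&=-\big(I_Q[\mu_*]+\Phi_0[\mu_*]\big)N^2+\frac12N\log N\\
&\quad+\Big(\frac{\log(2\pi)}2-1-\frac12\int\log(\Delta Q_*)\ud\mu_*-\Phi_1[\mu_*]\Big)N\\
&\quad+\frac{6-\chi}{12}\log N+\chi\,\zeta'(-1)+\frac{\log(2\pi)}2+\mathcal F[Q_*]+\mathcal R+o(1),
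\end{split}
\end{equation}
where $\zeta$ is the Riemann zeta function and $\mathcal R$ is given by \eqref{defR}.
\end{thm}

To define $\mathcal R$, let $\mm$ and $\mathcal H$ refer to $Q_*$. Let $\varphi_1=\sum c_\alpha e_\alpha$ be the first variation of $\Phi_1$ at $\mu_*$, and let $b=\sum b_{\alpha\beta}\,e_\alpha\otimes e_\beta$ be the second variation of $\Phi_0$ at $\mu_*$. Put
\[
\BB\xi=\sum_{\alpha,\beta}b_{\alpha\beta}\langle e_\beta,\xi\rangle e_\alpha,\qquad
\wt\varphi_1=\varphi_1+\sum_{\alpha,\beta}b_{\alpha\beta}\,\mm(e_\beta)e_\alpha .
\]
We shall see that $\BB$ is a self-adjoint operator on $\mathcal H$ with trace norm at most $1/16$. Then
\begin{equation}\label{defR}
\begin{split}
\mathcal R&=-\frac12\log\det(I+\BB)-\Phi_2[\mu_*]-\mm(\varphi_1)\\
&\quad-\frac12(\mm\otimes\mm)(b)+\frac12\big\langle\wt\varphi_1,(I+\BB)^{-1}\wt\varphi_1\big\rangle .
\end{split}
\end{equation}
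This correction vanishes when $\varepsilon=0$.

The proof also describes the eigenvalues themselves.

\begin{thm}[\textbf{Fluctuations and edge universality}]\label{thm_stat}
In the setting of Theorem~\ref{thm_main}, we have the following.
\begin{itemize}
\item[\textup{(i)}] There is $C$ such that $\mathbf P_N(E)\le C\,\PP_N^{Q_*}(E)^{1/2}+Ce^{-N}$ for all large $N$ and all symmetric Borel sets $E\subset\C^N$ of eigenvalue configurations.
\item[\textup{(ii)}] For real $\xi\in C_c^\infty(\C)$, the statistic $\sum_j\xi(\lambda_j)-N\mu_*(\xi)$ converges in law to a Gaussian variable with mean $\mm(\xi)-\langle\xi,(I+\BB)^{-1}\wt\varphi_1\rangle$ and variance $\langle\xi,(I+\BB)^{-1}\xi\rangle$.
\item[\textup{(iii)}] Suppose that $S$ is simply connected, and let $z_0\in\partial S_*$. Then the points $\overline{\mathbf n(z_0)}\sqrt{N\Delta Q_*(z_0)}\,(\lambda_j-z_0)$ converge in law to the determinantal process whose kernel with respect to $\mathrm dA$ is
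\begin{equation}\label{erfc}
\mathsf K(z,w)=\tfrac12\,e^{z\bar w-|z|^2/2-|w|^2/2}\operatorname{erfc}\Big(\frac{z+\bar w}{\sqrt2}\Big).
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}[\textbf{Models without cutoff and characteristic polynomials}]\label{cor}
Let $V=\sum_{k\ge1}v_k(XX^*)^k$ be a polynomial with all $v_k\ge0$. In Regime I with $\delta\ge0$ small, Theorems~\ref{thm_main} and~\ref{thm_stat} hold with $R=\infty$.

In particular, let $\tau\in[0,1)$, $c>0$ and $a\in\C$ be such that
\begin{equation}\label{Qell}
Q(z)=\frac{|z|^2-\tau\re z^2}{1-\tau^2}-2c\log|z-a|
\end{equation}
is regular, and let $X$ have a density proportional to
\[
\exp\Big(-\frac N{1-\tau^2}\big(\Tr XX^*-\tau\re\Tr X^2\big)-N\delta\Tr V(X)\Big).
\]
Then, for all sufficiently small $\delta\ge0$,
\[
\E\,|\det(X-a)|^{2cN}=N^{(1-\chi)/12}\exp\big(\mathsf c_2N^2+\mathsf c_1N+\mathsf c_0+o(1)\big).
\]
Here $\mathsf c_2,\mathsf c_1,\mathsf c_0$ are the differences between the coefficients in \eqref{main}, with $s=1-\tau^2$, for the potential \eqref{Qell} and for the same potential with $c=0$.
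\end{cor}

\begin{rem}[Comparison with the determinantal case]
For $\delta=0$ and $a\ge0$, the last formula is the one obtained in \cite{BYY26}. The corollary shows that the factor $N^{1/12}$, which appears when the point charge opens a hole in the droplet, persists for non-Gaussian matrices. For $\varepsilon=\delta=0$, formula \eqref{main} is that of \cite{BHWY26}, where the error is $O(N^{-1})$.
\end{rem}

\begin{rem}[The quartic model]
Take $V=(XX^*)^2$, $s=1$ and $\delta=\varepsilon$. Wick's formula gives
\[
\int\tr V(D+T)\ud\gamma=\mu_{\zz}(|z|^4)+2\Big(1-\frac1N\Big)\mu_{\zz}(|z|^2)+\frac23-\frac1N+\frac1{3N^2},
\]
which is the coefficient of $\varepsilon$ in $\sum_kN^{-k}\Phi_k$. The coefficient of $\varepsilon^2$ is $-\frac12\Var_\gamma\Tr V(D+T)$. Its only part that is non-linear in $\mu_{\zz}$ comes from the term $2\sum_{i<j}(|z_i|^2+|z_j|^2)|T_{ij}|^2$ of the trace, and one finds
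\[
b(z,w)=-4\varepsilon^2|z|^2|w|^2+O(\varepsilon^3).
\]
Thus $\BB\ne0$ for small $\varepsilon\neq0$, and the limiting covariance differs from the determinantal one.

This example also provides a check of \eqref{main}. For $Q=|z|^2$, the derivative of $\log\ZZ_N$ at $\varepsilon=0$ is exactly $-2N^2$, so the lower terms should cancel to first order. To this order, $Q_*=|z|^2+\varepsilon(|z|^4+2|z|^2)$ and $S_*$ is the disc of radius $1-2\varepsilon$. The entropy term $-2\varepsilon$ cancels $-\Phi_1[\mu_*]=2\varepsilon$. Likewise, $\mathcal F[Q_*]=(\frac13-\frac12-\frac12)\varepsilon$ cancels $\mathcal R=(-\frac13+1)\varepsilon$.
\end{rem}

\begin{rem}[Scope of the results]
The threshold $\varepsilon_0$ is not explicit, and we make no claim at strong coupling. Some restriction is needed, since the droplet of the quartic model can change its topology \cite{FZ97}. We also do not obtain a rate for the error in \eqref{main}. Theorem~\ref{thm_density}, on the other hand, holds to all orders and involves no assumption on the droplet.
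\end{rem}

\subsection{Strategy of the proof}

The argument has three steps.
\begin{itemize}
\item We realise the conditional law of $T$ given $D$ as the stationary law of a Langevin equation, and expand its solution in powers of $\varepsilon$. This is the stochastic quantisation of Parisi and Wu \cite{PW81,BCG26}; see \cite{GS09,JNP26} for Langevin methods in Hermitian matrix models. We truncate the expansion at order $(\log N)^2$ and control the error by a contraction in the Hilbert--Schmidt norm. This norm is convenient because the triangular projection is not uniformly bounded in the operator norm.
\item Each term is a Gaussian moment of diagonal and triangular matrices, whose leading order is familiar from the theory of DT-operators \cite{DH04}. The individual terms depend on the ordering of the eigenvalues, but $G_N$ does not. Averaging over orderings turns them into polynomials in $1/N$ and the moments of $\mu_{\zz}$. This proves Theorem~\ref{thm_density}.
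\item We linearise $\Phi_0$ at $\mu_*$, as one does in one dimension \cite{BGK15}. The eigenvalue law then has a density with respect to $\PP_N^{Q_*}$ that is asymptotically the exponential of a quadratic function of the fluctuations. A variance bound valid for every compactly supported weight allows us to pass to the Gaussian limit.
\end{itemize}

\subsection*{Organisation of the paper}
Section~\ref{sec_prelim} collects the results that we quote and proves the preliminary estimates. In Section~\ref{sec_main}, we deduce Theorems~\ref{thm_main} and~\ref{thm_stat} and Corollary~\ref{cor} from Theorem~\ref{thm_density}. The latter is proved in Section~\ref{sec_tri}. Throughout, $N$ is large, and $c,C$ denote positive constants independent of $N$.

\section{Preliminaries: potential theory, determinantal gases and the Schur decomposition}\label{sec_prelim}

\subsection{Regular potentials}

For the gas \eqref{gas}, put $\fl_N(\xi)=\sum_j\xi(z_j)-N\mu_Q(\xi)$. Let $\hh$ be the Gaussian process, linear in $\xi$, with the mean and covariance \eqref{meanvar}. Let $\mathbf K_N$ be the kernel of the orthogonal projection $P$ of $L^2(\mathrm dA)$ onto $\{pe^{-NQ/2}:\deg p<N\}$. It is the correlation kernel of $\PP_N^Q$. We use the following known results.

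\begin{thm}\label{thm_known}
Let $Q\in C^\infty(\C)$ be regular.
\begin{itemize}
\item[\textup{(i)}] \textup{(\cite[Theorem 1.1]{BHWY26})} As $N\to\infty$,
\begin{align*}
\log Z_N(Q)&=-I_Q[\mu_Q]N^2+\tfrac12N\log N+\big(\tfrac12\log(2\pi)-1-\mu_Q(\sigma)\big)N\\
&\quad+\tfrac{6-\chi}{12}\log N+\chi\zeta'(-1)+\tfrac12\log(2\pi)+\mathcal F[Q]+O(N^{-1}).
\end{align*}
\item[\textup{(ii)}] \textup{(\cite{AHM15}, \cite[Theorem 1]{LS18})} For real $\xi\in C_c^\infty(\C)$, $\fl_N(\xi)$ converges in law to $\hh(\xi)$.
\item[\textup{(iii)}] \textup{(\cite{HW21})} Let $S$ be simply connected and $z_0\in\partial S$. In the coordinate $\overline{\mathbf n(z_0)}\sqrt{N\Delta Q(z_0)}(z-z_0)$, the kernel $\mathbf K_N/(N\Delta Q(z_0))$ converges locally uniformly to \eqref{erfc}, after conjugation by unimodular functions.
\end{itemize}
\end{thm}

For a bounded real function $\xi$, let $\PP_N^{Q,\xi}$ be the gas \eqref{gas} with $e^{-NQ}$ replaced by $e^{-NQ+\xi}$. The next lemma is standard. It shows that parts (i) and (ii) hold for all regular potentials.

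\begin{lem}[\textbf{Localisation}]\label{lem_loc}
For every regular $Q$, there is a regular $Q^\sharp\in C^\infty(\C)$ that has the same equilibrium measure and agrees with $Q$ near $S$. Moreover, $Z_N(Q)/Z_N(Q^\sharp)=1+O(e^{-cN})$, and for bounded $\xi$ the total variation distance between $\PP_N^{Q,\xi}$ and $\PP_N^{Q^\sharp,\xi}$ is $O(e^{-cN})$.
\end{lem}

\begin{proof}
Let $0\le\vartheta\le1$ be a smooth cutoff, equal to $1$ near $S$ and supported where $Q$ is analytic. Put $Q^\sharp=\vartheta Q+(1-\vartheta)(\check Q+1+|z|^2)$. This function is smooth, equals $\check Q$ on $S$ and exceeds it elsewhere. Hence it is regular, with equilibrium measure $\mu_Q$.

Suppose that $\deg p<N$ and $\int|p|^2e^{-NQ}\ud A\le1$. The sub-mean value inequality on discs of radius $1/N$ gives $|p|^2\le CN^2e^{NQ}$ on $S$. By the maximum principle, $|p|^2\le CN^2e^{N\check Q}$ on $\C$. The one-point intensity of $\PP_N^{Q,\xi}$ is therefore at most $CN^2e^{-N(Q-\check Q)}$.

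Outside a given neighbourhood of $S$, we have $Q-\check Q\ge c\log(2+|z|)$. So all particles lie in this neighbourhood with probability $1-O(e^{-cN})$. The same holds for $Q^\sharp$. Choosing a neighbourhood on which $Q=Q^\sharp$ proves the lemma.
\end{proof}

\begin{lem}[\textbf{Stability}]\label{lem_stab}
Let $Q$ be regular with $S\subset\D_{M/2}$. There is $c_0>0$ with the following property. If $\varphi$ is real-analytic near $\D_M$ and $\|\varphi\|_{C^5(\D_M)}\le c_0$, then the potential equal to $Q+\varphi$ on $\D_M$ and to $+\infty$ elsewhere is regular, and its droplet is diffeomorphic to $S$.
\end{lem}

\begin{proof}
Choose open sets $S\subset U'\Subset U\Subset\{|z|<M\}$ such that $Q=Q^\sharp$ is analytic and strictly subharmonic near $\overline U$. Let $\vartheta\in C_c^\infty(U)$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $U'$.

By \cite[Theorem 1.1]{SS18}, there is $t_0>0$ such that, for $|t|<t_0$ and every $\xi$ supported in $U$ with $\|\xi\|_{C^5}\le1$, the coincidence set of $Q^\sharp+t\xi$ with its obstacle function is the image of $S$ under a $C^3$ diffeomorphism at distance $O(|t|)$ from the identity. For small $c_0$, this applies to $Q^\sharp+\vartheta\varphi$. Its coincidence set lies in $U'$, where $\Delta(Q+\varphi)>0$, and hence equals its droplet. Since the obstacle is analytic there, the $C^3$ free boundary is real-analytic \cite{KN77}.

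The new obstacle function differs from $\check Q$ by at most $c_0$, whereas $Q-\check Q\ge c$ outside $U'$. If $2c_0<c$, it therefore lies strictly below $Q+\varphi$ on $\D_M\setminus U'$. Thus the same droplet satisfies the Euler--Lagrange conditions for the potential in the statement, with strict inequality off the droplet.
\end{proof}

\subsection{Concentration and asymptotic independence}

In this subsection, $Q$ is regular and equal to $+\infty$ outside $\D_M$, and expectations refer to $\PP_N^Q$. Put
\[
\eta_\alpha=\fl_N(e_\alpha),\qquad|\eta|=\sup_\alpha|\eta_\alpha| .
\]
The first estimate below is a planar form of a variance bound that is well known on the real line; see e.g.\ \cite{BD14}.

\begin{lem}\label{lem_conc}
For every real Lipschitz function $\xi$ on $\D_M$, we have $\Var\fl_N(\xi)\le M^2\Lip(\xi)^2$ and
\begin{equation}\label{subg}
\E\,e^{\fl_N(\xi)-\E\fl_N(\xi)}\le e^{M^2\Lip(\xi)^2/2}.
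\end{equation}
Furthermore, $\langle e_\alpha,e_\alpha\rangle\le1/4$ and $\sup_N\E\,e^{|\eta|^2/2}<\infty$.
\end{lem}

\begin{proof}
Since $P$ is a projection,
\begin{align*}
\Var\fl_N(\xi)&=\frac12\iint|\xi(z)-\xi(w)|^2|\mathbf K_N(z,w)|^2\ud A(z)\ud A(w)\\
&\le\Lip(\xi)^2\big(\Tr P|z|^2P-\Tr P\bar zPzP\big)=\Lip(\xi)^2\,\|(I-P)zP\|_2^2 .
\end{align*}
The operator $(I-P)zP$ annihilates the weighted polynomials of degree less than $N-1$. It thus has rank at most one, and its norm is at most $M$. This proves the variance bound. The same bound holds under $\PP_N^{Q,t\xi}$ for every $t$, and the variance under this law is the second derivative of $\log\E\,e^{t\fl_N(\xi)}$. Integrating twice gives \eqref{subg}.

Write $|\alpha|=\alpha_1+\alpha_2$. On $\D_M$, we have $M\Lip(e_\alpha)\le|\alpha|4^{-|\alpha|}\le2^{-|\alpha|}$. Theorem~\ref{thm_known}(ii) and Fatou's lemma then give $\langle e_\alpha,e_\alpha\rangle\le1/4$. Applying \eqref{subg} to $te_\alpha$ and integrating in $t$ against a centred Gaussian law of variance $2$, we obtain
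\[
\E\,e^{(\eta_\alpha-\E\eta_\alpha)^2}\le(1-2\cdot4^{-|\alpha|})^{-1/2}.
\]
Consequently,
\[
\E\,e^{|\eta-\E\eta|^2}\le1+\sum_\alpha\big((1-2\cdot4^{-|\alpha|})^{-1/2}-1\big)\le C .
\]

It remains to bound $|\E\eta|$. For each real sequence $(a_\alpha)\in\ell^1$, the function $\xi=\sum a_\alpha e_\alpha$ is smooth near $\D_M$. The variables $\fl_N(\xi)$ are tight and have bounded variances, so their means $\sum a_\alpha\E\eta_\alpha$ are bounded in $N$. The uniform boundedness principle gives $\sup_N|\E\eta|<\infty$. Since $|\eta|^2/2\le|\eta-\E\eta|^2+|\E\eta|^2$, the lemma follows.
\end{proof}

For the next lemma, suppose that $S$ is simply connected. Fix $z_0\in\partial S$ and a continuous function $u\ge0$ with compact support. Let $\hat z_j$ be the particles in the coordinate of Theorem~\ref{thm_known}(iii), and put $L_N=\exp(-\sum_ju(\hat z_j))$. Let $\Lambda(u)$ be the corresponding Laplace functional of the process with kernel $\mathsf K$.

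\begin{lem}\label{lem_indep}
For real $\xi_1,\dots,\xi_k\in C_c^\infty(\C)$ and bounded continuous $\phi:\R^k\to\R$,
\[
\E\big[L_N\,\phi(\fl_N(\xi_1),\dots,\fl_N(\xi_k))\big]\to\Lambda(u)\,\E\,\phi(\hh(\xi_1),\dots,\hh(\xi_k)).
\]
\end{lem}

\begin{proof}
We first show that the mean of $L_N$ under $\PP_N^{Q,\xi}$ tends to $\Lambda(u)$ for every real $\xi\in C_c^\infty(\C)$. The argument is in the spirit of Lubinsky's localisation method \cite{Lu09}. By Lemma~\ref{lem_loc}, we may replace $Q$ by $Q^\sharp$ for this purpose.

Put $k_w=\mathbf K_N(\cdot,w)$, and let $A$ be the restriction of $Pe^\xi P$ to the range of $P$. Then $\|A^{-1}\|\le C$, and $\PP_N^{Q^\sharp,\xi}$ has the kernel
\[
\mathbf K_N^\xi(z,w)=e^{(\xi(z)+\xi(w))/2}\,(A^{-1}k_w,k_z)_{L^2}.
\]
Fix the rescaled positions of $z$ and $w$, so that $\|k_z\|_{L^2}^2$ and $\|k_w\|_{L^2}^2$ are $O(N)$. The limiting kernel satisfies $\int|\mathsf K(\cdot,w)|^2\ud A=\mathsf K(w,w)$; see \cite{AKM19}. Together with Theorem~\ref{thm_known}(iii), this shows that $|k_w|^2\ud A$ has mass $o(N)$ outside any fixed neighbourhood of $z_0$. Hence
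\[
\|Ak_w-e^{\xi(z_0)}k_w\|_{L^2}\le\|(e^\xi-e^{\xi(z_0)})k_w\|_{L^2}=o(\sqrt N),
\]
and therefore $\mathbf K_N^\xi(z,w)=\mathbf K_N(z,w)+o(N)$. The rescaled kernels are locally bounded. By Hadamard's inequality and dominated convergence, the Fredholm series for the mean of $L_N$ converges to $\Lambda(u)$.

Now return to $Q$. By Lemma~\ref{lem_conc} and Theorem~\ref{thm_known}(ii), $\E\,e^{\fl_N(\xi)}\to\E\,e^{\hh(\xi)}$. It follows that $\E[L_Ne^{\fl_N(\xi)}]\to\Lambda(u)\,\E\,e^{\hh(\xi)}$ for all $\xi$ in the span of $\xi_1,\dots,\xi_k$. The continuity theorem for moment generating functions completes the proof.
\end{proof}

\subsection{Schur decomposition and confinement}\label{sub_schur}

A matrix with distinct eigenvalues can be written as $X=U(D+T)U^*$ with $U$ unitary and $T\in\TT$. For each ordering of the eigenvalues, $U$ is unique up to a diagonal unitary factor. The Jacobian is a constant multiple of $\prod_{j<k}|z_j-z_k|^2$; see \cite{BF25}. Thus, if $\omega\ge0$ is invariant under unitary conjugation and $\phi\ge0$ is any measurable function on $\C^N$,
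\begin{equation}\label{schur}
\int\omega(X)\sum_{\pi\in\mathfrak S_N}\phi(\lambda_{\pi(1)},\dots,\lambda_{\pi(N)})\ud X
=c_N\int\phi(\zz)\prod_{j<k}|z_j-z_k|^2\int_\TT\omega(D+T)\ud T\ud\zz .
\end{equation}
Since $\nu(D+T)=\|T\|_2^2$, this gives \eqref{eig}. The constant is fixed by the case $H=\Tr XX^*/s$. Formula \eqref{schur} also shows that $\int_\TT\omega(D+T)\ud T$ is a symmetric function of $\zz$ whenever it is continuous.

We next extend $\Tr V$ from the ball $\|X\|\le R$ to a function with bounded Hessian. Choose a real $h\in C_c^\infty(\R)$ with $h(x)=x$ on $[-R,R]$. For $X=X_1+iX_2$ with $X_1,X_2$ Hermitian, put
\[
\wt V(X)=\Tr V\big(h(X_1)+ih(X_2)\big).
\]
This function is real, invariant under unitary conjugation, and equal to $\Tr V(X)$ when $\|X\|\le R$.

Write $h$ as a Fourier integral and apply Duhamel's formula. The first derivative of $h(X_1)$ in a Hermitian direction $E$ then has Hilbert--Schmidt norm at most $C\|E\|_2$, and the second derivative has trace norm at most $C\|E\|_2^2$. By H\"older's inequality for traces, there is $L=L(V,R)$ such that
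\begin{equation}\label{hess}
|\wt V|\le LN,\qquad\|\nabla\wt V\|_2\le L\sqrt N,\qquad|\nabla^2\wt V(E,E)|\le2L\|E\|_2^2 .
\end{equation}
Gradients refer to the inner product $\re\Tr AB^*$. From now on we assume that $|\varepsilon|L\le1/2$.

\begin{lem}\label{lem_norm}
Let $T\in\TT$ have a density $e^{-W}$ that is invariant under conjugation by diagonal unitary matrices, with $\nabla^2W\ge N$. Then $\|T\|\le10$ with probability at least $1-e^{-N}$.
\end{lem}

\begin{proof}
The invariance gives $\E T=0$. For unit vectors $x,y$, the function $\re(y^*Tx)$ is centred and $1$-Lipschitz. By concentration for uniformly log-concave measures \cite{AGZ10}, it exceeds $5$ with probability at most $e^{-25N/2}$. The unit sphere of $\C^N$ has a $\frac14$-net with at most $9^{2N}$ points, and $\|T\|$ is at most twice the maximum of $\re(y^*Tx)$ over this net. Finally, $9^{4N}e^{-25N/2}\le e^{-N}$.
\end{proof}

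\begin{prop}[\textbf{Confinement}]\label{prop_conf}
Let $Q$ be regular. There is $M=M(Q)\ge1$, with $S\subset\D_{M/2}$, for which the following holds. If $R\ge M$, $|\varepsilon|L\le1/2$ and $|\delta|\max_{\D_R}|V|\le1/2$, then $\mathbf P_N(\max_j|\lambda_j|>M)\le e^{-N}$ for large $N$.
\end{prop}

\begin{proof}
Write $\zz=(z_1,\zz')$. We claim that
\begin{equation}\label{oneparticle}
G_N(z_1,\zz')\le(4e)^N\,G_N(w,\zz')\qquad\text{if }|w|\le|z_1|/2,\ z_1\ne0 .
\end{equation}
Separate the first row of $D+T$, and put
\[
X(z,t)=\begin{pmatrix}z&t\\0&X'\end{pmatrix},\qquad q(z,t)=V^\circ(X(z,t))-V^\circ(X'),\qquad t\in\C^{N-1}.
\]
The matrices $X(z,t)$ and $X(z,-t)$ are unitarily equivalent. Hence $q$ is even in $t$, and it vanishes at $t=0$. If $\|X(z,t)\|\le R$, the segment joining these two matrices lies in the ball of radius $R$, and \eqref{hess} gives $|q(z,t)|\le L|t|^2$.

Suppose that $\|X(z_1,t)\|\le R$. Then
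\[
X(w,t/2)=\diag(\tfrac12,1,\dots,1)\,X(z_1,t)\,\diag(2w/z_1,1,\dots,1)
\]
also has norm at most $R$, and
\[
|t|^2+\varepsilon q(z_1,t)\ge\tfrac12|t|^2\ge|t/2|^2+\varepsilon q(w,t/2).
\]
The substitution $t\mapsto t/2$ in \eqref{defG} costs a factor $4^{N-1}$, and the prefactor in \eqref{defG} changes by a factor at most $e^N$. This proves \eqref{oneparticle}.

Fix a closed disc $B\subset S$. Expanding in the orthonormal polynomials of $B$, we see that every polynomial $p$ of degree less than $N$ satisfies
\[
|p(z)|^2\le C^N(1+|z|)^{2N}\int_B|p|^2e^{-NQ}\ud A,
\]
with $C=C(Q)$. Apply this to $p(z)=\prod_{j\ge2}(z-z_j)$, use \eqref{oneparticle} for $w\in B$, and integrate over $\zz'$. Under \eqref{eig}, the probability that $|z_1|>M$ is then at most
\[
(4eC)^N\int_{|z|>M}(1+|z|)^{2N}e^{-NQ(z)}\ud A(z).
\]
For large $|z|$, we have $Q(z)\ge(2+c)\log(1+|z|)$. For large $M$ and $N$, the last expression is thus at most $(4eC)^N(1+M)^{2-cN}$. Choose $M$ so that $4eC(1+M)^{-c}\le e^{-2}$, and take a union bound over the eigenvalues.
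\end{proof}

\section{Proof of Theorems~\ref{thm_main} and~\ref{thm_stat}}\label{sec_main}

We assume Theorem~\ref{thm_density} in this section. Take $M$ from Proposition~\ref{prop_conf}.

We begin with a bound on derivatives in $\mathcal A_M$. A probability measure on $\D_M$ has $|\mu(e_\alpha)|\le1/4$. Moreover, $\binom rj4^{j-r}\le1$ for $j\le3$ and all $r\ge j$. Differentiating term by term, we obtain
\begin{equation}\label{deriv}
\sum_{\alpha^1,\dots,\alpha^j}\big|\partial_{\alpha^1}\cdots\partial_{\alpha^j}\Phi[\mu]\big|\le j!\,\|\Phi\|,\qquad j=1,2,3 .
\end{equation}
In particular, the first variation of $\Phi$ is real-analytic near $\D_M$, and its $C^5(\D_M)$ norm is at most $C(M)\|\Phi\|$. Choose $\varepsilon_0\le\varepsilon_1$ so small that Proposition~\ref{prop_conf} applies, $\|\Phi_0\|\le1/8$, and $C(M)\|\Phi_0\|\le c_0$, where $c_0$ comes from Lemma~\ref{lem_stab}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
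\emph{Step 1: the effective potential.} The functional $I_Q+\Phi_0$ is lower semicontinuous on the compact set of probability measures on $\D_M$. Let $\mu_*$ be any minimiser, and let $\mu$ have finite energy. Compare $\mu_*$ with $(1-t)\mu_*+t\mu$, use the convexity of $I_Q$, and let $t\downarrow0$. This gives
\[
I_Q[\mu]+\mu(\varphi_0)\ge I_Q[\mu_*]+\mu_*(\varphi_0).
\]
Hence $\mu_*=\mu_{Q_*}$. By Lemma~\ref{lem_stab}, $Q_*$ is regular and $S_*$ is diffeomorphic to $S$. For the rest of the proof, $\fl_N$, $\eta$ and $\hh$ refer to $Q_*$, and $\E_*$ is the expectation under $\PP_N^{Q_*}$.

\smallskip
\emph{Step 2: change of measure.} Put
\[
E_N=N^2\big(\Phi_0[\mu_*]-\mu_*(\varphi_0)\big)+N\Phi_1[\mu_*]+\Phi_2[\mu_*],
\]
and define $\mathcal D_N$ on $\D_M^N$ by
\[
G_N(\zz)=e^{-E_N}\,\mathcal D_N(\zz)\prod_je^{-N\varphi_0(z_j)} .
\]
By \eqref{eig} and Proposition~\ref{prop_conf},
\begin{equation}\label{ratio}
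\ZZ_N=e^{-E_N}Z_N(Q_*)\,\E_*[\mathcal D_N]\,\big(1+O(e^{-N})\big).
\end{equation}
Furthermore, the eigenvalue law conditioned on $\D_M^N$ has the density $\mathcal D_N/\E_*[\mathcal D_N]$ with respect to $\PP_N^{Q_*}$.

Theorem~\ref{thm_density} with $k_0=2$ gives
\begin{align*}
-\log\mathcal D_N&=N^2\big(\Phi_0[\mu_{\zz}]-\Phi_0[\mu_*]-(\mu_{\zz}-\mu_*)(\varphi_0)\big)\\
&\quad+N\big(\Phi_1[\mu_{\zz}]-\Phi_1[\mu_*]\big)+\Phi_2[\mu_{\zz}]-\Phi_2[\mu_*]+O(N^{-1}).
\end{align*}
Note that $(\mu_{\zz}-\mu_*)(e_\alpha)=\eta_\alpha/N$. We apply Taylor's formula along the segment from $\mu_*$ to $\mu_{\zz}$ and use \eqref{deriv}. Uniformly on $\D_M^N$, we obtain
\begin{align}
|\log\mathcal D_N|&\le\tfrac18|\eta|^2+C|\eta|+C,\label{dom}\\
-\log\mathcal D_N&=\mathcal W(\eta)+O\big((1+|\eta|)^3/N\big),\label{quad}
\end{align}
where
\[
\mathcal W(\eta)=\frac12\sum_{\alpha,\beta}b_{\alpha\beta}\eta_\alpha\eta_\beta+\sum_\alpha c_\alpha\eta_\alpha .
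\]

\smallskip
\emph{Step 3: passage to the limit.} By \eqref{dom}, $\mathcal D_N^2\le Ce^{|\eta|^2/2}$. Lemma~\ref{lem_conc} therefore yields
\begin{equation}\label{L2}
\sup_N\E_*[\mathcal D_N^2]<\infty .
\end{equation}
The coefficients $b_{\alpha\beta}$ and $c_\alpha$ are absolutely summable, and $\E_*|\eta|^2$ is bounded. So the finite partial sums of $\mathcal W(\eta)$ approximate it in $L^1$, uniformly in $N$. By Fatou's lemma, the same is true of $\mathcal W_\infty:=\mathcal W\big((\hh(e_\alpha))_\alpha\big)$.

Theorem~\ref{thm_known}(ii) and \eqref{quad} now show that $\mathcal D_N$ converges in law to $e^{-\mathcal W_\infty}$, jointly with any finite family of smooth linear statistics. In view of \eqref{L2},
\begin{equation}\label{limD}
\E_*[\mathcal D_N]\to\E\,e^{-\mathcal W_\infty}.
\end{equation}

\smallskip
\emph{Step 4: the Gaussian integral.} By \eqref{deriv} and Lemma~\ref{lem_conc}, the trace norm of $\BB$ is at most $\frac14\sum|b_{\alpha\beta}|\le1/16$. Write $\hh=\mm+\mathfrak g$, where $\mathfrak g$ is the isonormal Gaussian process on $\mathcal H$. Let $(u_i)$ be an orthonormal eigenbasis of $\BB$, with eigenvalues $\beta_i$. Then
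\[
\mathcal W_\infty=\mm(\varphi_1)+\frac12(\mm\otimes\mm)(b)+\sum_i\Big(\langle\wt\varphi_1,u_i\rangle\,\mathfrak g(u_i)+\frac{\beta_i}2\,\mathfrak g(u_i)^2\Big).
\]
The $\mathfrak g(u_i)$ are independent standard Gaussian variables. Integrating them one at a time gives
\begin{equation}\label{gauss}
\log\E\,e^{-\mathcal W_\infty}=\mathcal R+\Phi_2[\mu_*].
\end{equation}

We insert \eqref{limD}, \eqref{gauss} and Theorem~\ref{thm_known}(i) for $Q_*$ into \eqref{ratio}. Since $I_{Q_*}[\mu_*]=I_Q[\mu_*]+\mu_*(\varphi_0)$, this gives \eqref{main}.

Finally, the empirical measure converges to $\mu_*$ in probability under $\PP_N^{Q_*}$. By \eqref{L2}, \eqref{limD} and Proposition~\ref{prop_conf}, it does so under $\mathbf P_N$ as well. As $\mu_*$ was an arbitrary minimiser, the minimiser is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stat}]
By Proposition~\ref{prop_conf}, we may replace the eigenvalue law by $\mathcal D_N\ud\PP_N^{Q_*}/\E_*[\mathcal D_N]$ at a cost $e^{-N}$ in total variation. Part (i) then follows from \eqref{L2}, \eqref{limD} and the Cauchy--Schwarz inequality.

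By Step 3, the limiting law of $\fl_N(\xi)$ is that of $\hh(\xi)$ reweighted by $e^{-\mathcal W_\infty}$. After this reweighting, the $\mathfrak g(u_i)$ remain independent and Gaussian. They have variances $(1+\beta_i)^{-1}$ and means $-(1+\beta_i)^{-1}\langle\wt\varphi_1,u_i\rangle$. This proves (ii).

For (iii), repeat Step 3 with the bounded factor $L_N$ inserted, using Lemma~\ref{lem_indep} in place of Theorem~\ref{thm_known}(ii). We find $\E_*[L_N\mathcal D_N]\to\Lambda(u)\,\E\,e^{-\mathcal W_\infty}$. The Laplace functionals of the rescaled eigenvalues therefore converge to $\Lambda(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In Regime I without a cutoff,
\[
G_N(\zz)=\int_\TT e^{-N\delta\Tr V(D+T)}\ud\gamma(T).
\]
Replacing $z_1$ by $w$, with $|w|\le|z_1|$, multiplies $D+T$ on the right by a contraction. This does not increase any singular value, and hence does not increase $\Tr V$. Thus \eqref{oneparticle} holds, and Proposition~\ref{prop_conf} remains true with the same $M$.

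The function $\Tr V$ is a non-negative combination of even powers of Schatten norms, so it is convex. Lemma~\ref{lem_norm} therefore applies to the conditional law of $T$ given $D$. It follows that $\|X\|\le M+10$ with probability at least $1-2e^{-N}$. Hence the model without a cutoff agrees with the model with $R=M+12$, up to $O(e^{-N})$ both in $\log\ZZ_N$ and in total variation.

The moment in the statement is the ratio of the partition functions for \eqref{Qell} and for the same potential with $c=0$, both with $s=1-\tau^2$. The latter potential is regular, and its droplet is an ellipse. It remains to subtract the two expansions \eqref{main}.
\end{proof}

\section{Integration over the triangular part}\label{sec_tri}

In this section, we prove Theorem~\ref{thm_density}. We fix $\zz\in\D_M^N$ and $D=\diag(\zz)$, and let $d\ge2$ be an upper bound for the degree of $V$. Constants $C$ depend only on $V,M,R$. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-k})$ for every $k$, uniformly in $\zz$ and in $|\varepsilon|\le\varepsilon_1$.

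\subsection{Gaussian moments of nested words}

Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections onto the strictly upper and strictly lower triangular matrices. Let $(W_t)_{t\in\R}$ be a standard Brownian motion in the real Hilbert space $\TT$, and put
\[
\Xi_t=\sqrt{\frac sN}\int_{-\infty}^te^{-(t-u)}\ud W_u .
\]
This is a stationary Gaussian process with marginal law $\gamma$. Its only non-zero covariances are
\begin{equation}\label{cov}
\E\big[(\Xi_t)_{ij}(\Xi_u^*)_{ji}\big]=\frac sN\,e^{-|t-u|},\qquad i<j .
\end{equation}

A \emph{nested word} is an expression built from the letters $D,D^*,\Xi_t,\Xi_t^*$ by taking products and applying $\Pi_\pm$. Its \emph{length} is the number of letters, and it is \emph{random} if some letter is of the form $\Xi_t$ or $\Xi_t^*$. Products and adjoints of nested words are again nested words. We denote by $\Sym$ the average of a function of $\zz$ over all permutations of the $z_j$.

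\begin{lem}\label{lem_wick}
Let $w$ be a nested word of length $\ell$.
\begin{itemize}
\item[\textup{(i)}] If $\ell^3\le N^2/2$, then $|\E\tr w|\le2(2M)^\ell$.
\item[\textup{(ii)}] If $w$ is random, there are $P_k^w\in\mathcal A_M$, independent of $N$ and zero for large $k$, such that
\[
\Sym\E\tr w=\sum_{k\ge0}N^{-k}P_k^w[\mu_{\zz}],\qquad\|P_k^w\|\le s\,(16M)^\ell(2\ell^2)^k .
\]
\end{itemize}
\end{lem}

\begin{proof}
Expand the trace as a sum over a cycle of $\ell$ indices. Each projection imposes a strict inequality between two of these indices, and each diagonal letter identifies two adjacent ones. The expectation vanishes unless the number of random letters is even, say $2m$.

By Wick's formula and \eqref{cov}, the expectation is a sum over certain pairings of the random letters. A pairing identifies indices in the same way as an orientable gluing of the sides of a $2m$-gon identifies its corners. If the resulting surface has genus $g$, there remain $p=m+1-2g$ free indices. The contribution of the pairing to $\E\tr w$ is therefore $\rho\,s^mN^{-2g}\,\Theta(\zz)$, where $\rho\in[0,1]$ depends only on the time labels, and
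\[
\Theta(\zz)=N^{-p}\sum_{i_1,\dots,i_p=1}^N\one_{\mathcal O}(i_1,\dots,i_p)\prod_{a=1}^pf_a(z_{i_a}).
\]
Here $\mathcal O$ is a system of inequalities of the form $i_a<i_b$, and the $f_a$ are monomials in $z,\bar z$ whose degrees sum to at most $\ell$. Neither depends on $N$. If $m=0$, there is a single term, with $g=0$ and $p=1$.

Let $n_g(m)$ be the number of gluings of genus $g$. The Harer--Zagier recursion \cite{HZ86} states that
\[
(m+1)n_g(m)=(4m-2)\,n_g(m-1)+(2m-1)(m-1)(2m-3)\,n_{g-1}(m-2).
\]
By induction, $n_g(m)\le4^mm^{3g}\le2^\ell\ell^{3g}$. Since $|\Theta|\le M^\ell$, summing over $g$ proves (i).

For (ii), classify the tuples $(i_1,\dots,i_p)$ by the partition $\mathcal P$ of $\{1,\dots,p\}$ that records their coincidences. For a block $B$, put $f_B=\prod_{a\in B}f_a$. Whether $\mathcal O$ holds depends only on $\mathcal P$ and on the relative order of the values taken on its blocks. Let $\theta_{\mathcal P}\in[0,1]$ be the proportion of linear orders of the blocks for which it holds.

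Among the tuples with pattern $\mathcal P$, the proportion satisfying $\mathcal O$ is $\theta_{\mathcal P}$. After symmetrisation, all tuples with this pattern contribute equally. Hence
\[
\Sym\Theta=N^{-p}\sum_{\mathcal P}\theta_{\mathcal P}\sum_{(j_B)\text{ distinct}}\ \prod_{B\in\mathcal P}f_B(z_{j_B}).
\]
M\"obius inversion on the partition lattice, with M\"obius function $\operatorname{mob}$, turns this into
\begin{equation}\label{mobius}
\Sym\Theta=\sum_{\mathcal P\le\mathcal P'}\theta_{\mathcal P}\operatorname{mob}(\mathcal P,\mathcal P')\,N^{|\mathcal P'|-p}\prod_{B\in\mathcal P'}\mu_{\zz}(f_B).
\end{equation}

There are at most $\binom p2^{r_1}$ partitions $\mathcal P$ with $p-r_1$ blocks. For each of them, the sum of $|\operatorname{mob}(\mathcal P,\mathcal P')|$ over $\mathcal P'$ with $|\mathcal P|-r_2$ blocks equals the number of permutations of $|\mathcal P|$ objects with $|\mathcal P|-r_2$ cycles. Each such permutation is a product of $r_2$ transpositions, so this number is at most $\binom p2^{r_2}$. The coefficients of $N^{-r}$ in \eqref{mobius} thus have total modulus at most $(r+1)\binom p2^r\le\ell^{2r}$.

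Each product of moments in \eqref{mobius} has norm at most $(8M)^\ell$ in $\mathcal A_M$. Since $m\ge1$ and $s\le1$, collecting the terms with $2g+r=k$ gives
\[
\|P_k^w\|\le s\,(8M)^\ell\sum_{2g+r=k}2^\ell\ell^{3g+2r}\le s\,(16M)^\ell(2\ell^2)^k .\qedhere
\]
\end{proof}

\subsection{Truncated stochastic quantisation}

Define
\[
\wt G_N(\varepsilon,\zz)=\int_\TT\exp\Big(-\frac{N\varepsilon}s\big(\wt V(D+T)-\Tr V(D)\big)\Big)\ud\gamma(T),
\]
and let $\gamma_\varepsilon$ be the corresponding probability measure on $\TT$. By \eqref{hess} and $|\varepsilon|L\le1/2$, it satisfies the hypotheses of Lemma~\ref{lem_norm}. Since $R\ge M+12$, we obtain
\begin{equation}\label{GG}
G_N(\zz)=e^{-N^2\delta\mu_{\zz}(V)}\,\wt G_N(\varepsilon,\zz)\,\big(1+O(e^{-N})\big).
\end{equation}
Moreover, $\wt G_N(0,\zz)=1$, and $\wt G_N$ is symmetric in $\zz$ by \eqref{schur}.

The gradient $F(X)=\frac12\nabla\Tr V(X)$ is a polynomial in $X,X^*$ of degree less than $d$. The map $\wt F(T)=\frac12\Pi_+\nabla\wt V(D+T)$ is bounded and $L$-Lipschitz on $\TT$, and it equals $\Pi_+F(D+T)$ when $\|D+T\|<R$. The measure $\gamma_\varepsilon$ is invariant for the Langevin equation
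\[
\mathrm dT_t=-\big(T_t+\varepsilon\wt F(T_t)\big)\ud t+\sqrt{s/N}\ud W_t .
\]
We take a stationary solution indexed by $t\in\R$. By variation of constants,
\begin{equation}\label{fixed}
T_t=\Xi_t-\varepsilon\int_0^\infty e^{-u}\,\wt F(T_{t-u})\ud u .
\end{equation}

We approximate this solution by a formal one. Define $T_t^{(n)}$ and $U^{(n)}$ by the following identities of formal power series in $\varepsilon$:
\begin{align}
\sum_{n\ge0}\varepsilon^nT_t^{(n)}&=\Xi_t-\varepsilon\int_0^\infty e^{-u}\,\Pi_+F\Big(D+\sum_{n\ge0}\varepsilon^nT^{(n)}_{t-u}\Big)\ud u,\label{formal}\\
\sum_{n\ge0}\varepsilon^nU^{(n)}&=V\Big(D+\sum_{n\ge0}\varepsilon^nT_0^{(n)}\Big)-V(D).\notag
\end{align}
By a \emph{combination of mass $A$}, we mean a finite sum of integrals of nested words over their time labels, against complex measures whose total variations sum to at most $A$.

\begin{lem}\label{lem_comb}
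Both $T_t^{(n)}$ and $U^{(n)}$ are combinations of mass $C^{n+1}$ of random nested words of length at most $d(n+1)$. The words and the measures do not depend on $N$, $s$ or $\zz$.
\end{lem}

\begin{proof}
Equation \eqref{formal} gives $T_t^{(0)}=\Xi_t$. It expresses $T_t^{(n+1)}$ through products of fewer than $d$ factors, each of which is $D$, some $T^{(k)}$, or an adjoint of these. The orders $k$ in a product sum to $n$. Products without a random letter are diagonal and are annihilated by $\Pi_+$.

By induction, the words in $T_t^{(n)}$ have length at most $1+nd$. The masses are dominated by the Taylor coefficients of the solution of $a=1+C\varepsilon(1+a)^d$ with $a(0)=1$. This solution is analytic near $0$, so its coefficients grow at most geometrically.

The words in $U^{(n)}$ are products of at most $d$ such factors, with masses dominated by the coefficients of $C(1+a)^d$. The non-random words cancel against $V(D)$.
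\end{proof}

\begin{prop}\label{prop_trunc}
Let $J=\lceil(\log N)^2\rceil$. If $\varepsilon_1$ is small enough and $|\varepsilon|\le\varepsilon_1$, then
\[
\frac1N\int_\TT\big(\wt V(D+T)-\Tr V(D)\big)\ud\gamma_\varepsilon(T)=\sum_{n<J}\varepsilon^n\,\E\tr U^{(n)}+O(N^{-\infty}).
\]
\end{prop}

\begin{proof}
Write $\|A\|_{(r)}=(\E\|A\|^r)^{1/r}$ and put $q=4dJ$. Let $w$ be a nested word of length $\ell\le d(J+1)$. For large $N$, Lemma~\ref{lem_wick}(i) applies to $(ww^*)^{q/2}$ and gives
\[
\|w\|_{(q)}\le\big(N\,\E\tr(ww^*)^{q/2}\big)^{1/q}\le(2N)^{1/q}(2M)^\ell\le2(2M)^\ell .
\]
By Lemma~\ref{lem_comb} and Minkowski's inequality,
\begin{equation}\label{opn}
\|T_t^{(n)}\|_{(q)}\le C^{n+1},\qquad n\le J .
\end{equation}

Put $Y_t=\sum_{n\le J}\varepsilon^nT_t^{(n)}$. For small $\varepsilon_1$, we have $\|Y_t-\Xi_t\|_{(q)}\le1/2$. By Markov's inequality and Lemma~\ref{lem_norm}, for each $t$,
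\begin{equation}\label{good}
\PP(\|Y_t\|>11)\le2^{-q}+e^{-N}=O(N^{-\infty}).
\end{equation}

Now $F(D+Y_t)$ and $V(D+Y_t)$ are polynomials in $\varepsilon$. By \eqref{opn} and H\"older's inequality, their coefficients of order $n$ have $\|\cdot\|_{(4)}$-norm at most $(n+1)^dC^{n+1}$. For small $\varepsilon_1$, both polynomials are thus bounded in this norm, and their terms of order $n\ge J$ contribute $O(2^{-J})=O(N^{-\infty})$. Their terms of order $n<J$ agree with those of the formal series.

On the event $\|Y_t\|\le11$, we have $\|D+Y_t\|<R$. There $\wt F(Y_t)=\Pi_+F(D+Y_t)$ and $\wt V(D+Y_t)=\Tr V(D+Y_t)$. The complementary event contributes $O(N^{-\infty})$ in $L^2$, by \eqref{good}, \eqref{hess} and the fourth moment bounds just obtained. Using also $\|\Pi_+A\|_2\le\sqrt N\|A\|$, we conclude that
\begin{equation}\label{approxV}
\frac1N\,\E\big[\wt V(D+Y_0)-\Tr V(D)\big]=\sum_{n<J}\varepsilon^n\,\E\tr U^{(n)}+O(N^{-\infty})
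\end{equation}
and, by \eqref{formal}, that
\[
Y_t=\Xi_t-\varepsilon\int_0^\infty e^{-u}\,\wt F(Y_{t-u})\ud u+\mathcal E_t,\qquad\sup_t\E\|\mathcal E_t\|_2^2=O(N^{-\infty}).
\]

Subtract the last equation from \eqref{fixed}. The quantity $\varrho=\sup_t(\E\|T_t-Y_t\|_2^2)^{1/2}$ is finite, and it satisfies
\[
\varrho\le|\varepsilon|L\varrho+O(N^{-\infty}).
\]
Since $|\varepsilon|L\le1/2$, we get $\varrho=O(N^{-\infty})$. By the gradient bound in \eqref{hess}, we may therefore replace $Y_0$ by $T_0$ in \eqref{approxV}. As $T_0$ has the law $\gamma_\varepsilon$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_density}}

The derivative $-\partial_\varepsilon\log\wt G_N$ is $N^2/s$ times the left-hand side in Proposition~\ref{prop_trunc}. We integrate from $0$ to $\varepsilon$ and average over the permutations of $\zz$. Since $\wt G_N$ is symmetric, this gives, for fixed $s$,
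\begin{equation}\label{series}
-\log\wt G_N(\varepsilon,\zz)=\frac{N^2}s\sum_{n<J}\frac{\varepsilon^{n+1}}{n+1}\,\Sym\E\tr U^{(n)}+O(N^{-\infty}).
\end{equation}

By Lemmas~\ref{lem_wick}(ii) and~\ref{lem_comb}, there are $P_{k,n}\in\mathcal A_M$, independent of $N$, such that
\[
\Sym\E\tr U^{(n)}=\sum_{k\ge0}N^{-k}P_{k,n}[\mu_{\zz}],\qquad\|P_{k,n}\|\le s\,C^{n+1}\big(2d^2(n+1)^2\big)^k .
\]
Decrease $\varepsilon_1$ so that $C\varepsilon_1\le1/2$, and define
\begin{equation}\label{defPhi}
\Phi_k[\mu]=\one_{k=0}\,\delta\,\mu(V)+\frac1s\sum_{n\ge0}\frac{\varepsilon^{n+1}}{n+1}\,\re P_{k,n}[\mu].
\end{equation}
For every $k$, the series converges in $\mathcal A_M$, and $\|\Phi_k\|\le A_k(|\varepsilon|+|\delta|)$ with $A_k$ independent of $s$.

It remains to estimate the two truncation errors. For $n<J$ and large $N$, we have $2d^2(n+1)^2\le N/2$. The terms of \eqref{series} with $k>k_0$ therefore sum to at most
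\[
2N^2\sum_{n\ge0}2^{-n-1}\Big(\frac{2d^2(n+1)^2}N\Big)^{k_0+1}=O(N^{1-k_0})
\]
in modulus. For each $k\le k_0$, the terms of \eqref{defPhi} with $n\ge J$ sum to $O(N^{-\infty})$. Taking real parts in \eqref{series} and using \eqref{GG}, we obtain \eqref{expG}. \qed

\end{document}
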